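# An elementary proof of the Baik–Suidan limit theorems for nonintersecting random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Suidan proved that nonintersecting random walks with general increments have Tracy–Widom and sine-kernel statistics at the mid-time. Their proof uses the Komlós–Major–Tusnády coupling and a Riemann–Hilbert analysis of the Stieltjes–Wigert polynomials. We give a short proof that uses neither. One reflection and the Berry–Esseen inequality reduce the walks to an explicit ensemble of $k+1$ particles. Three Gaussian integrals show that this ensemble is within $1/(3k)$ of a dilated GUE in total variation. A finite fifth moment suffices. A separate final section shows that, with exponential moments, polynomially many steps suffice.

## 1. Results

Let $k\ge1$ and $n=k+1$. The indices $i,j$ run over $\{0,\dots,k\}$. Let $h=h_k>0$, let $N=N_k$ be a positive integer, and put
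$$x_i=\frac{2i-k}{k},\qquad I_i=[x_i-h,\,x_i+h].$$
Let $Y^i_l$ be independent copies of a random variable $Y$ with mean $0$ and variance $1$. Define walks on $[0,2]$ by
$$S_i(2l/N)=x_i+\sqrt{2/N}\,(Y^i_1+\dots+Y^i_l),\qquad 0\le l\le N,$$
and linear interpolation. For an interval $J$, possibly empty or unbounded, define the events
$$A=\{S_0(t)<\dots<S_k(t)\text{ for all }t\in[0,2]\},$$
$$B=\{S_i(2)\in I_i\text{ for all }i\},\qquad G_J=\{S_i(1)\notin J\text{ for all }i\}.$$
The two intervals of main interest are
$$J^{\rm edge}_k(\xi)=\Big(\sqrt{2k}+\frac{\xi}{\sqrt2\,k^{1/6}},\ \infty\Big),\qquad J^{\rm bulk}_k(\eta)=\Big[-\frac{\pi\eta}{\sqrt{2k}},\ \frac{\pi\eta}{\sqrt{2k}}\Big].$$
Let $F_{\rm TW}(\xi)=\det(1-\mathbb A|_{(\xi,\infty)})$ and $F_{\rm Sine}(\eta)=\det(1-\mathbb S|_{[-\eta,\eta]})$, where $\mathbb A$ is the Airy kernel and $\mathbb S(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)}$.

**Theorem 1** (Baik–Suidan [3, Theorems 1 and 2]). *Suppose that $\mathbb Ee^{\lambda Y}<\infty$ for all $\lambda$ near $0$, and that*
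$$h\le(2k)^{-2k^2},\qquad N\ge h^{-4(k+2)}.\tag{1}$$
*Then for all $\xi\in\mathbb R$ and $\eta>0$, as $k\to\infty$,*
$$\mathbb P\big(G_{J^{\rm edge}_k(\xi)}\mid A\cap B\big)\to F_{\rm TW}(\xi),\qquad \mathbb P\big(G_{J^{\rm bulk}_k(\eta)}\mid A\cap B\big)\to F_{\rm Sine}(\eta).\tag{2}$$

We deduce this from a stronger statement. Put
$$W=\{y\in\mathbb R^n:y_0<\dots<y_k\},\qquad W_J=\{y\in W:y_i\notin J\text{ for all }i\},$$
and let $\Delta(y)=\prod_{i<j}(y_j-y_i)$. The GUE eigenvalue law has density proportional to $\Delta(y)^2e^{-|y|^2}$ on $W$. Let $\mathrm{Gap}_n(J)$ be the probability of $W_J$ under this law. Throughout,
$$\theta=\frac{n}{6k^2}\le\frac1{3k},\qquad a=\frac{1-\theta}{1+\theta}.$$

**Theorem 2.** *Assume (1) and $\mathbb E|Y|^5<\infty$. Then $\mathbb P(A\cap B)>0$ for large $k$, and, uniformly over all intervals $J$,*
$$\big|\mathbb P(G_J\mid A\cap B)-\mathrm{Gap}_n(\sqrt a\,J)\big|\le\frac1{3k}+k^{-k^2+O(k)}.$$
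*Moreover, (2) holds.*

### Previous work

The original proof [3] is the only proof of Theorem 1 known to me. It couples the walks to Brownian motions by the Komlós–Major–Tusnády (KMT) theorem and identifies the mid-time law of the Brownian bridges as the Stieltjes–Wigert ensemble. It then analyses that ensemble by the Deift–Zhou method, using an equilibrium measure, Airy parametrices and trace-norm convergence of kernels.

Later work treats related problems:

- Forrester [7] and Li [14] study the Stieltjes–Wigert edge kernel through $q$-special functions.
- Huang [9] and Aggarwal–Huang [1] prove edge and bulk universality for nonintersecting Brownian bridges with broad classes of boundary data, by much longer arguments.
- Denisov, FitzGerald and Wachtel [5] prove convergence to the Airy line ensemble for a different model, namely continuous-time walks conditioned never to meet. They allow $T^\alpha$ walks over time $T$ for $\alpha<3/50$, under exponential moments and a condition such as log-concavity.

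### What is new

1. The Riemann–Hilbert analysis is replaced by an exact formula for one inner product (Proposition 3). It gives a total variation bound for every $k$, and so treats the edge and the bulk together.
2. The passage through Brownian motion is replaced by a reflection applied directly to the walks (Proposition 4). This weakens the moment assumption without changing (1).
3. With exponential moments, (2) holds for $h=k^{-2}$ and $N\ge k^{10}(\log k)^3$ (Theorem 5). By comparison, (1) forces $N\ge(2k)^{8k^2(k+2)}$.

Sections 2–4 contain the entire proof of Theorems 1 and 2. Section 5 proves item 3 and is not used elsewhere.

### Quoted results

Sections 2–4 use the following three classical facts.

**Berry–Esseen inequality.** If $\mathbb E|Y|^3<\infty$, the distribution function of $(Y^0_1+\dots+Y^0_m)/\sqrt m$ is uniformly within $O(m^{-1/2})$ of the standard normal one.

**Andréief's identity.** For $\phi_i,\psi_i\in L^2(\mathbb R)$,
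$$\int_W\det[\phi_i(y_j)]\det[\psi_i(y_j)]\,dy=\det\Big[\int_{\mathbb R}\phi_i\psi_j\Big].$$

**The GUE limits** (Gaudin–Mehta, Forrester, Tracy–Widom; see [2, Theorems 3.1.1 and 3.1.4]). The functions $F_{\rm TW}$ and $F_{\rm Sine}$ are continuous, and
$$\mathrm{Gap}_n(J^{\rm edge}_n(\xi))\to F_{\rm TW}(\xi),\qquad \mathrm{Gap}_n(J^{\rm bulk}_n(\eta))\to F_{\rm Sine}(\eta).\tag{3}$$

We use (3) only at the end, to identify the limits. No universality theorem for random matrices is used. Unless $\xi$ or $\eta$ is involved, implied constants depend only on the law of $Y$.

## 2. Three Gaussian integrals

Let $\varphi$ be the standard normal density. In $L^2(W)$, consider
$$f(y)=\det[\varphi(y_j-x_i)],\qquad g(y)=\Delta(y)\,e^{-a|y|^2/2}.$$
Put $Z=\|f\|^2$. Let $\nu$ and $\mu$ be the probability measures on $W$ with densities $f^2/Z$ and $g^2/\|g\|^2$. Then $\mu$ is a dilated GUE law, and $\mu(W_J)=\mathrm{Gap}_n(\sqrt a\,J)$.

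The measure $\nu$ is the Stieltjes–Wigert ensemble in logarithmic coordinates, and its normalisation (6) is well known [7]. We compare $\nu$ with $\mu$ through their Hellinger affinity. This is a standard statistical tool, used for determinantal processes in [4].

**Proposition 3.** *For every $k\ge1$ and every Borel set $E\subset W$,*
$$|\nu(E)-\mu(E)|\le\theta.$$
*Also, $Z\ge6^{-n}k^{-kn}$.*

*Proof.* Put
$$d=\binom n2,\qquad D=\prod_{i<j}(j-i)=\prod_{j=0}^k j!,\qquad u_{ij}=\frac{j-i}{k^2}.$$
We need two identities. First, since $e^{x_iy_j}=e^{-y_j}(e^{2y_j/k})^i$, Vandermonde's formula gives
$$\det[e^{x_iy_j}]=\prod_{i<j}2\sinh\frac{y_j-y_i}{k}.\tag{4}$$
Second, if $\gamma\in\mathbb R^n$ has i.i.d. coordinates with all moments finite, then
$$\mathbb E\,\Delta(z+\gamma)=\Delta(z)\tag{5}$$
(see [13]). Indeed, the difference of the two sides is an antisymmetric polynomial in $z$ of degree less than $d$. It is divisible by $\Delta(z)$, so it vanishes.

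*The norm of $f$.* Andréief's identity and (4) at $y=x/2$ give
$$Z=\det\Big[\frac{e^{-(x_i-x_j)^2/4}}{\sqrt{4\pi}}\Big]=(4\pi)^{-n/2}e^{-|x|^2/2}\prod_{i<j}2\sinh u_{ij}.\tag{6}$$
The lower bound on $Z$ follows from $|x|^2\le n$, $4\pi e<36$ and $\sinh u_{ij}\ge k^{-2}$.

*The norm of $g$.* We have $\Delta(y)=\det[H_i(y_j)]$, where $H_i$ are the monic Hermite polynomials for the weight $e^{-at^2}$. They are orthogonal, with squared norms $\sqrt{\pi/a}\;i!\,(2a)^{-i}$. Since $d+n/2=n^2/2$, Andréief's identity gives
$$\|g\|^2=\pi^{n/2}\,2^{-d}\,a^{-n^2/2}D.\tag{7}$$

*The inner product.* Expanding the determinant $f$ and using the antisymmetry of $g$, we get
$$\langle f,g\rangle=\int_{\mathbb R^n}\Delta(y)\prod_i\varphi(y_i-x_i)e^{-ay_i^2/2}\,dy.$$
Put $s=1/(1+a)=(1+\theta)/2$. The $i$th factor of the product is $\sqrt s\,e^{-(1-s)x_i^2/2}$ times the normal density with mean $sx_i$ and variance $s$. Hence, by (5),
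$$\langle f,g\rangle=s^{n/2}e^{-(1-s)|x|^2/2}\Delta(sx)=s^{n^2/2}e^{-(1-\theta)|x|^2/4}(2/k)^dD.\tag{8}$$

*The angle between $f$ and $g$.* Let $\rho=\langle f,g\rangle/(\|f\|\|g\|)$. Since $4s^2a=1-\theta^2$, equations (6)–(8) give the exact formula
$$\rho^2=(1-\theta^2)^{n^2/2}\;e^{\theta|x|^2/2}\;\prod_{i<j}\frac{u_{ij}}{\sinh u_{ij}}.\tag{9}$$
The sums $\sum_i(i-k/2)^2=n(n^2-1)/12$ and $\sum_{i<j}(j-i)^2=n^2(n^2-1)/12$ yield
$$|x|^2=2\theta(n^2-1),\qquad \sum_{i<j}u_{ij}^2=3\theta^2(n^2-1).$$
Now use $\sinh u\le ue^{u^2/6}$ for $u\ge0$, and $\log(1-t)\ge-t-t^2$ for $0\le t\le\frac12$. The terms of order $n^2\theta^2$ cancel:
$$\log\rho^2\ \ge\ -\frac{n^2}2(\theta^2+\theta^4)+\theta^2(n^2-1)-\frac{\theta^2}2(n^2-1)\ =\ -\frac{\theta^2}2(1+n^2\theta^2).$$
As $n\theta\le2/3$, we obtain $1-\rho^2\le-\log\rho^2\le\theta^2$.

Finally, put $\tilde f=f/\|f\|$ and $\tilde g=g/\|g\|$. By Cauchy–Schwarz,
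$$|\nu(E)-\mu(E)|\le\tfrac12\int_W|\tilde f^2-\tilde g^2|\le\tfrac12\|\tilde f-\tilde g\|\,\|\tilde f+\tilde g\|=\sqrt{1-\rho^2}\le\theta.\qquad\square$$

## 3. One reflection

We use the path-switching argument of Karlin and McGregor [11]. For general walks, switching displaces the paths by the overshoot at the crossing, as in Eichelsbacher and König [8, Proposition 2.1]. We show that this displacement rarely matters.

**Proposition 4.** *Assume (1) and $\mathbb E|Y|^5<\infty$. For large $k$, uniformly over intervals $J$,*
$$\mathbb P(A\cap B\cap G_J)=(2h)^n\big(Z\,\nu(W_J)+O(n\cdot n!\,h)\big).$$

*Proof.* Put $\delta=N^{-1/4}$. By (1), $\delta\le h^{n+1}$ and the intervals $I_j$ are disjoint.

**Step 1: a single walk.** We claim that, uniformly over intervals $I$ and $J$,
$$\mathbb P\big(S_i(1)\notin J,\ S_i(2)\in I\big)=\int_{J^c}\int_I\varphi(y-x_i)\varphi(z-y)\,dz\,dy+O(N^{-1/2}).\tag{10}$$
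Write
$$S_i(1)=x_i+U+\zeta,\qquad S_i(2)=S_i(1)+V+\zeta.$$
Here $U$ and $V$ are the sums of the first and the last $\lfloor N/2\rfloor$ rescaled steps. The variable $\zeta$ is half the middle step if $N$ is odd, and $0$ otherwise. These three variables are independent, $U$ and $V$ have variance $1+O(1/N)$, and $\mathbb E|\zeta|=O(N^{-1/2})$.

With the other two variables fixed, the event in (10) confines $U$ to a union of at most two intervals. The same is true of $V$. By Berry–Esseen, we may therefore replace $U$, and then $V$, by independent standard normal variables at cost $O(N^{-1/2})$. Shifting a standard normal law by $t$ changes it by at most $|t|$ in total variation, so dropping $\zeta$ then costs at most $2\mathbb E|\zeta|$. This proves (10).

In particular, each of $S_i(1)$ and $S_i(2)$ lies within distance $\delta$ of any given point with probability $O(\delta)$.

**Step 2: reflection.** Define
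$$\Phi(S)=\det\big[\mathbf 1\{S_i(1)\notin J,\ S_i(2)\in I_j\}\big]=\mathbf 1_{G_J}\det\big[\mathbf 1\{S_i(2)\in I_j\}\big].$$
The rows of the first matrix are independent, so
$$\mathbb E\Phi(S)=\det[P_{ij}],\qquad P_{ij}=\mathbb P\big(S_i(1)\notin J,\ S_i(2)\in I_j\big).$$
Each row contains at most one $1$, so the determinant vanishes unless the matrix is a permutation matrix. Thus $|\Phi|\le1$. On $A$, only the identity permutation can occur, so $\Phi(S)=\mathbf 1_{B\cap G_J}$ there.

The paths are linear between grid times. Hence on $A^c$ there is a first grid time $\tau$ at which they are not strictly ordered. Let $r$ be the least index with
$$\omega:=S_{r-1}(\tau)-S_r(\tau)\ge0.$$
The walks were ordered one step earlier, so $\omega\le\sqrt{8/N}\max_{i,l}|Y^i_l|$.

Form $S'$ by exchanging all the steps that walks $r-1$ and $r$ take after time $\tau$. Then $S'=S$ up to time $\tau$, and
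$$S'_{r-1}(t)=S_r(t)+\omega,\qquad S'_r(t)=S_{r-1}(t)-\omega\qquad(t\ge\tau).$$
Given the steps up to time $\tau$, the later steps are i.i.d. Therefore
$$\mathbb E[\Phi(S');A^c]=\mathbb E[\Phi(S);A^c].$$

Call an outcome *bad* if either of the following holds:

- $\sqrt{8/N}\max_{i,l}|Y^i_l|>\delta$;
- some $S_i(1)$ or $S_i(2)$ is within distance $\delta$ of an endpoint of one of $J,I_0,\dots,I_k$.

Markov's inequality for $|Y|^5$ and Step 1 give
$$\mathbb P(\text{bad})=O(nN\cdot N^{-5/4})+O(n^2\delta)=O(n^2\delta).$$

Consider an outcome in $A^c$ that is not bad. Passing from $S$ to $S'$ leaves $\mathbf 1_{G_J}$ unchanged, whether $\tau\le1$ or $\tau>1$. It also exchanges rows $r-1$ and $r$ of the matrix $[\mathbf 1\{S_i(2)\in I_j\}]$. So $\Phi(S')=-\Phi(S)$ for such outcomes, and
$$\big|\mathbb E[\Phi(S);A^c]\big|=\tfrac12\big|\mathbb E[\Phi(S)+\Phi(S');A^c]\big|\le\mathbb P(\text{bad}).$$
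Since $\delta\le h^{n+1}$, we conclude that
$$\mathbb P(A\cap B\cap G_J)=\det[P_{ij}]+O(n^2h^{n+1}).\tag{11}$$

**Step 3: the determinant.** Since $\varphi$ is Lipschitz and $N^{-1/2}\le h^2$, equation (10) gives
$$\frac{P_{ij}}{2h}=M_{ij}+O(h),\qquad M_{ij}=\int_{J^c}\varphi(y-x_i)\varphi(y-x_j)\,dy\in[0,\tfrac12].$$
For large $k$, all the numbers $P_{ij}/(2h)$ and $M_{ij}$ lie in $[0,1]$. Comparing the $n!$ terms of the two determinants gives
$$(2h)^{-n}\det[P_{ij}]=\det[M_{ij}]+O(n\cdot n!\,h).$$
By Andréief's identity, $\det[M_{ij}]=\int_{W_J}f^2=Z\nu(W_J)$. Substituting in (11) completes the proof. $\square$

## 4. Proof of Theorems 1 and 2

By (1) and the lower bound on $Z$,
$$\kappa:=\frac{n\cdot n!\,h}{Z}\le n\cdot n!\,6^nk^{k^2+k}(2k)^{-2k^2}\le k^{-k^2+O(k)}.$$
Proposition 4 with $J=\emptyset$ gives $\mathbb P(A\cap B)=(2h)^nZ(1+O(\kappa))$, which is positive for large $k$. Dividing by this, we find
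$$\mathbb P(G_J\mid A\cap B)=\nu(W_J)+O(\kappa).$$
Proposition 3 gives $|\nu(W_J)-\mathrm{Gap}_n(\sqrt a\,J)|\le1/(3k)$. This proves the estimate in Theorem 2.

Since $\sqrt a=1+O(1/k)$ and $n=k+1$, for fixed $\xi$ and $\eta$ we have
$$\sqrt a\,J^{\rm edge}_k(\xi)=J^{\rm edge}_n\big(\xi+O(k^{-1/3})\big),\qquad \sqrt a\,J^{\rm bulk}_k(\eta)=J^{\rm bulk}_n\big(\eta+O(k^{-1})\big).$$
The probabilities in (3) are monotone in $\xi$ and $\eta$ and have continuous limits, so they converge locally uniformly. This proves (2), and hence Theorem 2. Theorem 1 is a special case. $\square$

## 5. Complement: polynomially many steps

Baik and Suidan ask how far the condition on $N$ can be relaxed. If one does use the KMT coupling, Proposition 3 leads to a polynomial condition.

**Theorem 5.** *Suppose that $\mathbb Ee^{\lambda Y}<\infty$ for all $\lambda$ near $0$, that $N\ge2$, and that*
$$kh\to0,\qquad \Big(k^5+\frac{k^3}h\Big)\frac{\log N}{\sqrt N}\to0.$$
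*Then (2) holds. In particular, it holds for $h=k^{-2}$ and $N\ge k^{10}(\log k)^3$.*

For $z\in W$, write $f_z(y)=\det[\varphi(y_j-z_i)]$, so that $f_x=f$. This section uses three further classical results.

- **KMT [12].** There are $C,c>0$ and a coupling with a standard Brownian motion $\beta$ such that, for all $t>0$,
$$\mathbb P\Big(\max_{l\le N}|Y^0_1+\dots+Y^0_l-\beta(l)|>C\log N+t\Big)\le Ce^{-ct}.$$
- **Karlin–McGregor [11].** Brownian motion in $\mathbb R^n$, killed on leaving $W$, has time-one transition density $f_z(y)=f_y(z)$.
- **Harish-Chandra–Itzykson–Zuber [10].** Write $\hat z=\mathrm{diag}(z)$, and let $dU$ be Haar probability measure on the unitary group. Then
$$\det[e^{z_iw_j}]=\frac{\Delta(z)\Delta(w)}{D}\int e^{\operatorname{tr}(\hat zU\hat wU^*)}\,dU.$$

We sandwich the walks between Brownian motions with shifted starting points, a device used for a fixed number of walks by Denisov and Wachtel [6].

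*Proof.* **Step 1: coupling.** Apply KMT to each walk, bound the Brownian oscillation on each unit interval by its Gaussian tail, and rescale. This gives independent standard Brownian motions $\beta_i$ and new constants $C,c>0$ such that, for all $\varepsilon>0$,
$$\mathbb P\Big(\max_i\sup_{t\le2}|S_i(t)-x_i-\beta_i(t)|>\varepsilon\Big)\le nN^Ce^{-c\varepsilon\sqrt N}.\tag{12}$$
Take $\varepsilon=3c^{-1}k^2N^{-1/2}\log N$. By hypothesis, $k^3\varepsilon\to0$ and $k\varepsilon/h\to0$.

For large $k$ we have $N\ge\max(6,k,1/h)$, so Proposition 3 gives $(2h)^nZ\ge N^{-2k^2}$. The right side of (12) equals $nN^{C-3k^2}$, which is therefore $o((2h)^nZ)$.

**Step 2: sandwich.** Let $J$ be $\emptyset$, $J_k^{\rm edge}(\xi)$ or $J_k^{\rm bulk}(\eta)$. Obtain $J^+$ by moving the finite endpoints of $J$ inwards by $n\varepsilon$, and $J^-$ by moving them outwards by $n\varepsilon$. Set $\emptyset^\pm=\emptyset$. Put
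$$x^\pm=(1\pm k\varepsilon)x,\qquad X^\pm=x^\pm+\beta,\qquad Q^\pm=\{z:\|z-x^\pm\|_\infty\le h\pm\varepsilon\}.$$
Let $E^\pm$ be the event that $X^\pm$ stays in $W$ on $[0,2]$, that $X^\pm(1)\in W_{J^\pm}$, and that $X^\pm(2)\in Q^\pm$.

The spacing of $x^\pm$ is $2/k\pm2\varepsilon$. So, off the event in (12), each gap $S_i-S_{i-1}$ lies between the corresponding gaps of $X^-$ and $X^+$. Also $|S_i-X_i^\pm|\le n\varepsilon$ and $|S_i(2)-x_i-\beta_i(2)|\le\varepsilon$ there. Hence
$$\mathbb P(E^-)-o\big((2h)^nZ\big)\le\mathbb P(A\cap B\cap G_J)\le\mathbb P(E^+)+o\big((2h)^nZ\big).\tag{13}$$

**Step 3: the Brownian probabilities.** Every point of $Q^\pm$ is within $h+n\varepsilon=o(1/k)$ of $x$ in the supremum norm. In particular, $Q^\pm\subset W$ for large $k$. By Karlin–McGregor and the Markov property,
$$\mathbb P(E^\pm)=\int_{Q^\pm}\int_{W_{J^\pm}}f_{x^\pm}(y)f_z(y)\,dy\,dz.$$
Andréief's identity and the Harish-Chandra–Itzykson–Zuber formula give, for a constant $c_n>0$,
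$$\frac{\langle f_z,f_w\rangle}{\Delta(z)\Delta(w)}=c_n\int\exp\Big(-\tfrac14\operatorname{tr}\big[(\hat z-U\hat wU^*)^2\big]\Big)\,dU.$$
Let $z$ and $w$ be within $h+n\varepsilon$ of $x$. The matrix $\hat z-U\hat wU^*$ has operator norm $O(1)$, and it differs from $\hat x-U\hat xU^*$ by $o(1/k)$ in that norm. The exponent therefore differs from its value at $z=w=x$ by $o(1)$, uniformly in $U,z,w$.

It follows that the functions $F_z=f_z\,\Delta(x)/(\Delta(z)\sqrt Z)$ satisfy $\langle F_z,F_w\rangle=1+o(1)$. Thus $\|F_z-F_x\|=o(1)$ uniformly. Since $F_x^2$ is the density of $\nu$,
$$\mathbb P(E^\pm)=Z\,\big(\nu(W_{J^\pm})+o(1)\big)\,\frac{\Delta(x^\pm)}{\Delta(x)^2}\int_{Q^\pm}\Delta(z)\,dz.$$
By (5), the last integral equals $(2h\pm2\varepsilon)^n\Delta(x^\pm)$. Moreover, $\Delta(x^\pm)/\Delta(x)=(1\pm k\varepsilon)^d\to1$ and $(1\pm\varepsilon/h)^n\to1$. Hence
$$\mathbb P(E^\pm)=(2h)^nZ\,\big(\nu(W_{J^\pm})+o(1)\big).$$

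For $J=\emptyset$, (13) now gives $\mathbb P(A\cap B)\sim(2h)^nZ$. For the other two intervals, moving the endpoints by $n\varepsilon=o(k^{-2})$ changes $\xi$ or $\eta$ by $o(1)$. By Proposition 3 and the last paragraph of Section 4, both $\nu(W_{J^+})$ and $\nu(W_{J^-})$ tend to the corresponding limit in (2). Dividing (13) by $\mathbb P(A\cap B)$ completes the proof. $\square$
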